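\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\const}{\mathrm{const}\,}

\begin{document}

\title{String localization of infinite spin fields from a single contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mund, Schroer and Yngvason found quantum fields that carry Wigner's
representations of mass zero and infinite spin and are localized on
space-like half-lines. We give an elementary proof of their theorem. The
phase of the intertwiner is a rational function of one light-front
momentum, and the Cauchy-Schwarz inequality fixes the signs of its two
residues. The commutator then vanishes by Cauchy's theorem.
\end{abstract}

\maketitle

Among the irreducible positive energy representations of the Poincar\'e
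group \cite{Wigner}, those of mass zero and infinite spin are the hardest
to localize. No pointlike Wightman field generates them \cite{Yngvason}.
They contain no states localized in bounded regions \cite{LMR}, although
the states localized in any space-like cone span a dense subspace
\cite{BGL}. Mund, Schroer and Yngvason \cite{MSY1} showed that these
representations are generated by covariant fields attached to
semi-infinite space-like strings, and that two such fields commute when
their strings are space-like separated.

In this Letter we prove their theorem by elementary means, for the same
fields and the whole range of the complex parameter that labels them. As
in \cite{MSY1}, space-time is four-dimensional and the helicities are
integers. We also prove the assertion, made there without an argument,
that space-like separation of the end points is not enough for
commutativity.

The argument of \cite{MSY1} combines covariance, TCP symmetry and
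analyticity of the two-point function in positions and directions. It is
presented there as a condensed version. The complete treatment
\cite{MSY2}, summarized in \cite{Mund}, defines the fields as
distributional boundary values from a domain in complex de Sitter space.
It requires growth estimates in that domain and obtains commutativity from
modular localization. The simplest treatment known to us, and the closest
to ours, is that of K\"ohler \cite{Koehler} and Rehren \cite{Rehren}. They
multiply a wave function of Schuster and Toro \cite{ST} by a compensating
phase and show that the product is bounded in the complex domain
\cite[Prop.~2.1]{Rehren}. Commutativity is then taken from the general
theorem \cite[Thm.~3.3]{MSY2}.

We use the same phase, and the Gaussian integration that extracts it from
the intertwiners of \cite{MSY1} is also known
\cite[Eq.~(2.11)]{Rehren}, see also \cite{Gonzo}. What we add is the
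partial fraction formula \eqref{partial}. It replaces the estimate in the
complex domain, and it lets us evaluate the commutator directly as an
absolutely convergent integral. The general theorem, the theory of
boundary values on de Sitter space and the TCP and modular operators are
then not needed. The complex variable we use is the exponential of the
boost parameter that appears in \cite{BW,MSY1}. Related ideas are the
contour shifts that prove wedge locality in two dimensions \cite{Lechner},
the action of inner functions on localized states \cite{LW}, and the
decomposition of free fields over transverse momenta \cite{MTW}. No result
of these papers is assumed below.

We first fix the notation, which is that of \cite{MSY1}. The metric has
signature $(+,-,-,-)$ and $V^+$ is the open forward light cone. For
$\kappa>0$ the one-particle space $\mathcal H$ consists of the functions
$\psi(p)(k)$, $p\in\partial V^+$, $k\in\RR^2$, that are square integrable
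for the measures $d\mu(p)=\theta(p^0)\delta(p\cdot p)d^4p$ and
$d\nu(k)=\delta(|k|^2-\kappa^2)d^2k$. The stabilizer of
$\bar p=(1,0,0,1)$ is identified with the Euclidean group $E(2)$ by its
action $(c,R)\xi(z)=\xi(Rz+c)$ on the vectors
\begin{equation}
\xi(z)=\left(\tfrac12(|z|^2+1),\,z_1,\,-z_2,\,\tfrac12(|z|^2-1)\right),
\qquad z\in\RR^2 .
\end{equation}
Choose proper orthochronous Lorentz transformations $B_p$, measurable in
$p$, with $B_p\bar p=p$. The representation of $\mathcal P_+^\uparrow$ is
\begin{equation}\label{rep}
(U(a,\Lambda)\psi)(p)(k)=\ee^{ip\cdot a}\,\ee^{ic\cdot k}\,
\psi(\Lambda^{-1}p)(R^{-1}k),\qquad
(c,R)=B_p^{-1}\Lambda B_{\Lambda^{-1}p}.
\end{equation}
Its second quantization is also denoted by $U$.

A string is a set $x+\RR^+e$, where $\RR^+=[0,\infty)$ and $e$ lies on the
hyperboloid $H=\{e:e\cdot e=-1\}$, whose invariant measure we call
$d\sigma$. For $\alpha\in\mathbb C\setminus\{0,1,2,\dots\}$ the fields of
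\cite{MSY1} act on the Bose Fock space over $\mathcal H$ as
\begin{align}
\Phi^\alpha(x,e)&=\int d\mu(p)\left\{\ee^{ip\cdot x}u^\alpha(p,e)\circ a^*(p)
+\ee^{-ip\cdot x}\,\overline{u^{\bar\alpha}(p,e)}\circ a(p)\right\},
\label{field}\\
u^\alpha(p,e)(k)&=\ee^{-i\pi\alpha/2}\int d^2z\,\ee^{ik\cdot z}
\left(B_p\xi(z)\cdot e\right)^\alpha .\label{udef}
\end{align}
Here $\circ$ is integration with $d\nu(k)$, the power $t^\alpha$ means
$(t+i0)^\alpha$, and \eqref{udef} is the Fourier transform of a tempered
distribution in $z$. The theorem states that the $\Phi^\alpha$ are
operator valued distributions on $\RR^4\times H$ with the following
properties:
\begin{itemize}
\item Let the strings $x+\RR^+e$ and $x'+\RR^+e'$ be strictly space-like
separated, i.e., let them be space-like separated and remain so under
small changes of $e$. Then, for all $\alpha,\alpha'$,
\begin{equation}\label{loc}
[\Phi^\alpha(x,e),\Phi^{\alpha'}(x',e')]=0
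\end{equation}
in a neighborhood of $(x,e,x',e')$. On the other hand, at every fixed
space-like $x'-x$ the commutator is a nonzero distribution in $(e,e')$.

\item For $(a,\Lambda)\in\mathcal P_+^\uparrow$,
\begin{equation}\label{cov}
U(a,\Lambda)\Phi^\alpha(x,e)U(a,\Lambda)^{-1}
=\Phi^\alpha(\Lambda x+a,\Lambda e).
\end{equation}

\item The vacuum is cyclic for the polynomials in $\Phi^\alpha$ smeared
within any nonempty open subset of $\RR^4\times H$ (Reeh-Schlieder
property).
\end{itemize}

All three statements will be read off from a closed formula for
$u^\alpha$. We derive this formula first, together with existence and
covariance. Then we prove \eqref{loc}, which is the main point, and
finally the Reeh-Schlieder property and the nonvanishing of the
commutator.

Put $w=p\cdot e$ and $\hat e=B_p^{-1}e$, so that $w=\hat e^0-\hat e^3$.
For $w\neq0$, completing the square gives
\begin{equation}\label{square}
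B_p\xi(z)\cdot e=\frac w2\,|z-\zeta|^2-\frac1{2w},\qquad
\zeta=\zeta(p,e)=\frac{(\hat e^1,-\hat e^2)}{w}.
\end{equation}
At fixed $p$, the variables $(w,\zeta)$ are coordinates on the part of $H$
where $w\ne0$. By \eqref{square}, $u^\alpha$ is $\ee^{ik\cdot\zeta}$ times
the Fourier transform of $X^\alpha$, where $X=\frac12(|z|^2/\beta+\beta)$
and $\beta=i/w$. Take first $\beta>0$ and $\re\alpha<-1$. Inserting
$X^\alpha=\Gamma(-\alpha)^{-1}\int_0^\infty dt\,t^{-\alpha-1}\ee^{-tX}$
and doing the Gaussian integral, we find for $|k|=\kappa$
\begin{equation}\label{gauss}
\int d^2z\,\ee^{ik\cdot z}X^\alpha
=\frac{2\pi\beta}{\Gamma(-\alpha)}\int_0^\infty\frac{dt}{t^{\alpha+2}}\,
\ee^{-\beta(t+\kappa^2/t)/2}
=\frac{4\pi\beta K_{\alpha+1}(\kappa\beta)}{\kappa^{\alpha+1}\Gamma(-\alpha)},
\end{equation}
with $K$ the modified Bessel function. As distributions in $k\neq0$, the
two outer expressions are entire in $\alpha$, analytic for $\re\beta>0$,
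and continuous up to imaginary $\beta\neq0$. (On the left this limit is
the prescription $t+i0$.) They therefore agree for all $\alpha$ and
$\beta=i/w$.

Now introduce the vector $q=B_p(0,-k_1,k_2,0)$. It satisfies
$q\cdot p=0$, $q\cdot q=-\kappa^2$ and $k\cdot\zeta=q\cdot e/w$. We obtain
\begin{equation}\label{closed}
u^\alpha(p,e)(k)=v^\alpha(p,q,e)\equiv
g_\alpha(p\cdot e)\,\exp\left(i\,\frac{q\cdot e-\kappa}{p\cdot e}\right),
\end{equation}
where $g_\alpha(w)$ is $\ee^{\kappa\beta}$ times the right side of
\eqref{gauss} at $\beta=i/w$. The exponential in \eqref{closed} is the
phase of K\"ohler and Rehren.

We need only standard facts about $K_{\alpha+1}(\lambda)$ \cite{NIST}. It
is analytic off the negative real axis and is conjugated when $\alpha$ and
$\lambda$ are. In the half-plane $\re\lambda\geq0$ it grows at most like a
power of $1/|\lambda|$ at zero, and it equals
$(\pi/2\lambda)^{1/2}\ee^{-\lambda}(1+O(1/\lambda))$ at infinity. Hence
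$g_\alpha$ is analytic near every $w\neq0$ with $\im w\geq0$, and
throughout this half-plane
\begin{equation}\label{g}
g_\alpha(w)=\gamma_\alpha\,(i/w)^{1/2}+O\big((1+|w|)^N\big),\qquad
\gamma_\alpha=\frac{(2\pi)^{3/2}}{\kappa^{\alpha+3/2}\Gamma(-\alpha)}\neq0,
\end{equation}
for some $N$ depending on $\alpha$. Moreover
$\overline{g_{\bar\alpha}(w)}=g_\alpha(-w)$ for real $w$, so that for real
arguments
\begin{equation}\label{conj}
\overline{v^{\bar\alpha}(p,q,e)}=v^\alpha(-p,q,e)=v^\alpha(p,-q,-e).
\end{equation}

The singularity in \eqref{g} is integrable in $e$. Indeed,
$p\cdot e=p^0(e^0-|\mathbf e|\cos\vartheta)$ with $|\mathbf e|\geq1$, and
the integral of $|p\cdot e|^{-1/2}$ over $\cos\vartheta$ is at most
$4|p^0|^{-1/2}$. For $h\in C_0^\infty(H)$ this gives
\begin{equation}\label{bound}
\int d\sigma(e)\,|h(e)\,v^\alpha(p,q,e)|\leq\const\|h\|_\infty
\left(|p^0|^{-1/2}+(1+|p^0|)^N\right),
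\end{equation}
with a constant depending only on $\alpha$, $\kappa$ and the support of
$h$. Smearing in $e$ is thus an ordinary integral, which we write as
$u^\alpha(p,h)$. (It agrees with the boundary value used in \cite{MSY2},
see the Appendix.) Let $\hat f(p)=\int d^4x\,f(x)\ee^{ip\cdot x}$ for a
Schwartz function $f$. Since $1/p^0$ is locally integrable for $d\mu$, the
function $\psi^\alpha_{f,h}(p)=\hat f(p)u^\alpha(p,h)$ lies in
$\mathcal H$ and depends continuously on $f$ and $h$. So
\begin{equation}
\Phi^\alpha(f,h)=a^*(\psi^\alpha_{f,h})+a(\psi^{\bar\alpha}_{\bar f,\bar h})
\end{equation}
defines an operator valued distribution on the vectors of finite particle
number.

For covariance, let $(c,R)$ be as in \eqref{rep}. Then
$B_p\xi(Rz+c)\cdot\Lambda e=B_{\Lambda^{-1}p}\xi(z)\cdot e$, and
comparison with \eqref{square} gives
$\zeta(p,\Lambda e)=R\zeta(\Lambda^{-1}p,e)+c$. As $u^\alpha$ is
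$\ee^{ik\cdot\zeta}$ times a function of $p\cdot e$, it follows that
\begin{equation}
\ee^{ic\cdot k}\,u^\alpha(\Lambda^{-1}p,e)(R^{-1}k)=u^\alpha(p,\Lambda e)(k).
\end{equation}
Together with \eqref{rep} this proves \eqref{cov}.

We turn to the commutator. By \eqref{conj} its two terms combine into one
integral over both halves of the light cone:
\begin{multline}\label{comm}
[\Phi^\alpha(x,e),\Phi^{\alpha'}(x',e')]\\
=\int d^4p\,\sgn(p^0)\,\delta(p\cdot p)\int d\nu(q)\,
\ee^{ip\cdot(x'-x)}\,v^\alpha(-p,q,e)\,v^{\alpha'}(p,q,e').
\end{multline}
The integrand does not change if a multiple of $p$ is added to $q$. The
inner integral is therefore just the uniform integral over the circle of
radius $\kappa$ in the Euclidean plane $p^\perp/\RR p$, and we may
represent the points of this circle as we like. Once $x$ and $x'$ are
smeared, \eqref{bound} shows that the integral over $p,q,e,e'$ against
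test functions $h(e)h'(e')$ converges absolutely. It may thus be done in
any order.

Let the two strings be strictly space-like separated, and place the origin
midway between their end points. A convexity argument, given in the
Appendix, provides light-like vectors $n,\bar n\in\partial V^+$ with
$n\cdot\bar n=1$ such that $x'$, $e'$, $-x$ and $-e$ all lie in the open
wedge
\begin{equation}\label{wedge}
W=\{y:\ n\cdot y>0>\bar n\cdot y\}.
\end{equation}
So it suffices to show that $\Phi^\alpha(f,h)$ and
$\Phi^{\alpha'}(f',h')$ commute if $f',h'$ have compact support in $W$ and
$f,h$ have compact support in $-W$.

Let $p_\perp$ and $q_\perp$ run through the space-like plane orthogonal to
$n$ and $\bar n$, with $p_\perp\neq0$ and
$q_\perp\cdot q_\perp=-\kappa^2$. We set
\begin{equation}\label{lf}
p(s)=s\,n+p_\perp-\frac{p_\perp\cdot p_\perp}{2s}\,\bar n,\qquad
q(s)=q_\perp-\frac{q_\perp\cdot p_\perp}{s}\,\bar n .
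\end{equation}
Then $p\cdot p=p\cdot q=0$ and $q\cdot q=-\kappa^2$. For real $s\neq0$
these light-front coordinates cover the domain of integration in
\eqref{comm} up to a null set. The sign of $s$ is that of $p^0$, and the
measure, sign included, is $d^2p_\perp\,d\nu(q_\perp)\,ds/2s$. We shall
see that the integral over $s$ alone vanishes.

The reason is the following pair of inequalities. For $y\in W$,
$e\in W\cap H$ and $\im s>0$,
\begin{equation}\label{key}
\im\big(p(s)\cdot y\big)>0,\qquad
\im\frac{q(s)\cdot e-\kappa}{p(s)\cdot e}\geq0 .
\end{equation}
The first holds because $p(s)\cdot y=A_+s+A_0-A_-/s$ with $A_0$ real and
$A_\pm>0$. Taking $y=e$, we also see that $p(s)\cdot e$ has two simple
real zeros $s_1<0<s_2$. The fraction in \eqref{key} is a polynomial of
degree at most one divided by $A_+(s-s_1)(s-s_2)$, so
\begin{equation}\label{partial}
\frac{q(s)\cdot e-\kappa}{p(s)\cdot e}
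=\sum_{j=1,2}\frac{\kappa-q(s_j)\cdot e}{A_++A_-/s_j^2}\;\frac1{s_j-s}.
\end{equation}
Both $e$ and $q(s_j)$ are orthogonal to the real light-like vector
$p(s_j)$, and on its orthogonal complement the Minkowski product is
negative semidefinite. The Cauchy-Schwarz inequality gives
$|q(s_j)\cdot e|\leq\kappa$. The coefficients in \eqref{partial} are thus
nonnegative, and \eqref{key} follows.

Now fix $p_\perp$, $q_\perp$ and directions $e\in-W$, $e'\in W$. By
\eqref{conj}, the integral over $s$ in the smeared commutator is
$\int G(s)\,ds/2s$ with
\begin{equation}
G(s)=\hat f(-p(s))\,\hat f'(p(s))\,
v^\alpha(p(s),-q(s),-e)\,v^{\alpha'}(p(s),q(s),e').
\end{equation}
Apply \eqref{key} to $(-q_\perp,-e)$ and to $(q_\perp,e')$. It shows that
$G$ is analytic in the upper half-plane, and that the two exponentials
coming from \eqref{closed} have modulus at most one there. The same is
true of the plane waves inside the two Fourier transforms. Partial
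integration along $\bar n$ and $n$ then shows that these transforms stay
bounded when multiplied by any positive or negative power of $s$. By
\eqref{g}, $G$ therefore tends to zero as $s\to0$ or $s\to\infty$ in the
closed half-plane.

On the rest of the real axis $G$ is continuous, except at the zeros of
$p(s)\cdot e$ and $p(s)\cdot e'$. For almost all $e'$ these four zeros are
distinct, and by \eqref{g} $G=O(|s-s_j|^{-1/2})$ near each of them. Small
semicircles around them contribute nothing in the limit. Cauchy's theorem
now gives
\begin{equation}
\int_{-\infty}^{\infty}\frac{ds}{2s}\,G(s)=0,
\end{equation}
and \eqref{loc} is proved.

For the Reeh-Schlieder property, let $\phi\in\mathcal H$ be orthogonal to
all $\psi^\alpha_{f,h}$ with $f$ and $h$ supported in given nonempty open
sets $\mathcal O\subset\RR^4$ and $\mathcal U\subset H$. A tempered
distribution with spectrum in $\overline{V^+}$ that vanishes on an open
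set vanishes identically \cite[Chap.~2]{SW}. Applied to
$f\mapsto(\phi,\psi^\alpha_{f,h})$, this gives
$\overline{\phi(p)}\circ u^\alpha(p,h)=0$ for almost all $p$. Letting $h$
run through a countable dense set, we find that for almost all $p$
\begin{equation}
g_\alpha(w)\int d\nu(k)\,\overline{\phi(p)(k)}\,\ee^{ik\cdot\zeta}=0
\end{equation}
on a nonempty open set of coordinates $(w,\zeta)$. The zeros of $g_\alpha$
are isolated and the integral is entire in $\zeta$. Hence the integral
vanishes identically, and $\phi=0$. The vectors $\psi^\alpha_{f,h}$ are
thus total in $\mathcal H$. A product of $m$ fields applied to the vacuum
equals the product of their creation parts applied to the vacuum, plus
terms with fewer particles. Induction on $m$ gives cyclicity in Fock
space.

It remains to show that the commutator is nonzero at each fixed space-like
$y=x'-x$. We first explain why $y$ can be fixed. Let $\Sigma$ be the
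hyperboloid $y\cdot y=-\rho^2$, $\rho>0$. No light-like vector is normal
to $\Sigma$. By partial integration, the Fourier transform $F(p)$ of a
smooth density of compact support on $\Sigma$ therefore decreases rapidly
along the light cone. Replacing $\ee^{ip\cdot y}$ by $F(p)$ in
\eqref{comm} defines the restriction of the commutator to
$\Sigma\times H\times H$, continuously in $\rho$. This restriction is
Lorentz invariant, and the Lorentz group is transitive on $\Sigma$.
Derivatives in $y$ can thus be traded for derivatives in $e,e'$, so the
restriction is a smooth function of $y\in\Sigma$ with values in the
distributions in $(e,e')$. If it vanishes at one point of $\Sigma$, it
vanishes at all of them. We therefore need only one density and one pair
of test functions on $H$ that give a nonzero result.

We let both directions approach $e_*=(0,0,0,1)$ and take $y$ near
$\rho e_*$, so that the strings overlap. There $\Sigma$ is a graph over
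$\tilde y=(y^0,y^1,y^2)$. Choose $\chi\in C_0^\infty(\RR^3)$ supported
near the origin with $\hat\chi(0)\neq0$. Use the density
$\varphi(\tilde y)\,d^3\tilde y$ with
$\hat\varphi(\tilde p)=p^0|\hat\chi(\tilde p)|^2$, where
$\tilde p=(p^0,p^1,p^2)$. On the light cone, $F(p)-\hat\varphi(\tilde p)$
is both $O(|p^3|)$ and rapidly decreasing. It is therefore bounded by
$|p^3|^{1/2}$ times a rapidly decreasing function.

Near $e_*$ we use the coordinates $\eta^j=e^j/e^3$, $j=0,1,2$. Let
$h_\epsilon$ be a test function of integral one, supported in the cube
$|\eta^j|\leq\epsilon$, with $0\leq h_\epsilon\leq\const\epsilon^{-3}$.
The first term in \eqref{g} leads to
\begin{equation}
b_\epsilon(p,q)=\int d\sigma(e)\,h_\epsilon(e)
\Big(\frac{i}{p\cdot e}\Big)^{1/2}
\exp\left(i\,\frac{q\cdot e-\kappa}{p\cdot e}\right).
\end{equation}
For $p^3\neq0$ we have $|b_\epsilon|^2\to1/|p^3|$ as $\epsilon\to0$. Also
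$|b_\epsilon|\leq\const|p^3|^{-1/2}$, uniformly in small $\epsilon$. Indeed, if
$|p^3|\geq6\epsilon|p^0|$, then $|p\cdot e|\geq e^3|p^3|/2$ on the cube.
Otherwise, integration over $\eta^0$ gives the bound
$\const(\epsilon|p^0|)^{-1/2}\leq\const|p^3|^{-1/2}$. By \eqref{g} and
\eqref{conj}, the commutator smeared with
$\varphi,h_\epsilon,h_\epsilon$ is now
\begin{equation}\label{diverge}
\gamma_\alpha\gamma_{\alpha'}\int d^4p\,\delta(p\cdot p)\int d\nu(q)\,
|p^0|\,|\hat\chi(\tilde p)|^2\,|b_\epsilon(p,q)|^2+O(1),
\end{equation}
because each omitted integrand is bounded by $|p^3|^{-1/2}$ times a fixed
rapidly decreasing function. Since $1/|p^3|$ is not integrable across the
plane $p^3=0$, Fatou's lemma shows that the integral in \eqref{diverge}
tends to infinity as $\epsilon\to0$. So the commutator is not zero, and
the proof of the theorem is complete.

We remark that the proof of \eqref{loc} used only the analyticity of
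$g_\alpha$, the upper bound contained in \eqref{g}, and the relation
\eqref{conj}. It applies unchanged when $g_\alpha$ is replaced by $1$,
which gives the standard field of \cite{Rehren}. The same contour integral
therefore shows that this field is string-localized, both relative to
itself and relative to every $\Phi^\alpha$.

\section*{Appendix: Wedges and boundary values}

The separation of two strings by a wedge is known from \cite{MSY1,MSY2}.
We include a proof. Strict separation implies $e\cdot e'>-1$. Otherwise,
choose a time-like unit vector $\tau$ with $\tau\cdot e=0$ and
$\tau\cdot e'\leq0$, and replace $e$ by $e\cosh\epsilon+\tau\sinh\epsilon$
with small $\epsilon>0$. This makes $e\cdot e'<-1$. Then $e'-e$ is
time-like, and so is $(x'+te')-(x+te)$ for large $t$, contrary to the
assumption.

It follows that the convex hull $T$ of $x'-x$, $e'$ and $-e$ consists of
space-like vectors. If the weight of $x'-x$ is positive, this is the
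separation of the strings, and if it is zero, it follows from
$e\cdot e'>-1$. The compact convex set $T$ can thus be strictly separated
from each of the closed cones $\pm\overline{V^+}$. As $\overline{V^+}$ is
self-dual, there are $t_\pm\in\overline{V^+}$ with
$t_+\cdot y>0>t_-\cdot y$ for all $y\in T$. Put $n=t_+-\lambda t_-$ and
$\bar n=t_--\lambda't_+$, with the largest $\lambda,\lambda'\geq0$ for
which these vectors stay in $\overline{V^+}$. They are light-like, and
$n\cdot y>0>\bar n\cdot y$ on $T$. In particular they are not parallel and
can be scaled so that $n\cdot\bar n=1$. Thus $T\subset W$. With the origin
at the midpoint, $x'=-x=(x'-x)/2$ also lies in $W$.

Finally we check that the locally integrable function \eqref{closed} is
the same distribution in $e$ as the boundary value used in \cite{MSY2}.
This is not needed for the proof above. For complex $e$ with
$e\cdot e=-1$ and $\im e\in V^+$, the Gaussian integration goes through
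with complex $\zeta$ and again gives \eqref{closed}. The wedges
\eqref{wedge} cover $H$. For real $e\in W\cap H$ and small $\theta>0$, let
$e_\theta$ arise from $e$ by multiplying its components along $n$ and
$\bar n$ by $\ee^{-i\theta}$ and $\ee^{i\theta}$, respectively. Then
$e_\theta\cdot e_\theta=-1$ and $\im e_\theta\in V^+$. In $p(s)\cdot e$
and $q(s)\cdot e$ with $s>0$, replacing $e$ by $e_\theta$ is the same as
replacing $s$ by $s\ee^{i\theta}$. By \eqref{key},
$|u^\alpha(p,e_\theta)(k)|\leq|g_\alpha(p\cdot e_\theta)|$ whenever
$p_\perp\neq0$. Moreover $|s\ee^{i\theta}-s_j|\geq\cos(\theta/2)|s-s_j|$,
so $|p\cdot e_\theta|\geq\cos^2(\theta/2)|p\cdot e|$. By \eqref{g} and
dominated convergence, $u^\alpha(p,e_\theta)$ tends to $u^\alpha(p,e)$ in
$L^1_{\rm loc}(W\cap H)$ as $\theta\to0$, for almost every $p$.

\end{document}
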